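\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{main}{Main Theorem}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\begin{center}
{\LARGE\bf Coxeter decompositions of hyperbolic simplices via root lattices.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\begin{define}
A {\bf Coxeter polyhedron} is a convex polyhedron whose dihedral angles have the form $\pi/m$ with integers $m\ge2$.
\end{define}

\begin{define}
A {\bf Coxeter decomposition} of a convex polyhedron is a finite tiling of it by Coxeter polyhedra, in which the reflection in a common facet of two tiles always exchanges these tiles.
\end{define}

Felikson classified the Coxeter decompositions of simplices in $\HH^n$, for $n\ge4$ in~\cite{F} and for $n=3$ in~\cite{F3}. Subgroup relations between simplex groups were also found in~\cite{JKRT2}. The hard part of~\cite{F} concerns decompositions that divide no dihedral angle. There all pairs of Coxeter simplices are compared, using their volumes~\cite{JKRT1} and a classification of spherical decompositions. Six surviving pairs are then studied separately, one of them by computer.

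We give a proof for $n\ge 4$ that needs none of these steps. Outside six exceptional diagrams, the normals of the decomposed simplex span a lattice, and a decomposition of this kind forces a larger lattice to exist. Whether it can exist is a parity question about a single diagram. The larger lattice then gives the tile, the existence and the uniqueness together.

The lattice tools have precedents. Tumarkin~\cite{T} deduced from the classification that the exceptional decompositions yield sublattices of index two; we argue in the opposite direction. The nine-dimensional example is studied through its lattices in~\cite{BGGH}. Raghavan, Roy and Viswanath~\cite{RRV} obstruct inclusions of root systems by determinants, by deleting even edges, and by the invariant sublattice called $M$ below. Lemma~\ref{two} is a form of~\cite[Prop.~5.10]{Kac}, and Lemma~\ref{glue} uses standard lattice gluing~\cite[Ch.~4]{CS}. The three types of decompositions, the minimal simplex in Theorem~\ref{simplex} and the argument of Lemma~\ref{cuts} come from~\cite{F}.

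\subsection*{Basic definitions}

Throughout, $n\ge4$, and simplices have finite volume and may have ideal vertices. A {\bf wall} is a hyperplane containing a facet, and a {\bf ridge} is a face of codimension two. A hyperplane {\bf crosses} a simplex if it meets the interior.

The tiles of a decomposition are chambers of a discrete reflection group $W$. We call the hyperplanes of all reflections in $W$ {\bf mirrors}. Conversely, any simplex bounded by mirrors of a discrete reflection group is decomposed by the chambers.

\begin{define}
Let $Q$ be a simplex bounded by mirrors. A mirror that crosses $Q$ and contains a ridge of $Q$ divides it into two simplices. We call this a {\bf cut}, and call $Q$ an {\bf extension} of either piece. A dihedral angle is {\bf fundamental} if there is no cut through its ridge.
\end{define}

\begin{define}
A decomposition is of the {\bf first type} if repeated cuts can reduce the simplex to single tiles. It is of the {\bf second type} if all dihedral angles of the simplex are fundamental. Otherwise it is of the {\bf third type}.
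\end{define}

Suppose that the simplex is bounded by mirrors of a reflection subgroup $W'\subset W$ with chamber $T$. Then its decomposition is the {\bf superposition} of its decomposition by $W'$ and the decomposition of $T$ by $W$. It is {\bf simple} if one of these two always consists of a single tile.

\medskip
\noindent{\bf Notation.}

\noindent
$P$ is the decomposed simplex, and $\beta_0,\dots,\beta_n$ are its outward normals;\\
$F$ is a fixed tile, and $N$ is the number of tiles ($N=1$ is the {\bf trivial} case);\\
$W_T$ is the group generated by the reflections in the walls of a simplex $T$;\\
$\Sigma(T)$ is the diagram of a Coxeter simplex $T$;\\
$d(T)$ is minus the Gram determinant of the normals of $T$, scaled to norm $2$.

\medskip
Here the {\bf norm} of $x$ is $(x,x)$. The only classification we use is the classical list of the forty Coxeter simplices in $\HH^n$, $n\ge4$ (see~\cite[\S6.9]{H}). It is reproduced in Tables~1--3, where the names of the diagrams are explained.

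\begin{main}[Felikson]
Consider Coxeter decompositions of simplices in $\HH^n$, $n\ge4$, up to isometry.
\begin{enumerate}
\item The tiles are simplices.
\item The decompositions of the first type are finite in number. They are exactly those obtained from a tile by successive extensions.
\item There are exactly four non-trivial decompositions of the second type, one for each column below.
\[
\begin{array}{c|cccc}
F&A_3^{++}&D_4^{++}&E_7^{++}&E_8^{++}\\
P&K_{2,3}&K_{1,5}&A_7^{++}&D_8^{++}\\
N&10&20&272&527
\end{array}
\]
\item A decomposition of the third type is a superposition of a non-trivial decomposition of the first type and one of these four.
\end{enumerate}
\end{main}

In~\cite{F} the four pairs are called $(H^4_3,H^4_9)$, $(H^5_4,H^5_{11})$, $(H^8_1,H^8_4)$ and $(H^9_1,H^9_3)$. As in~\cite{F}, part~2 describes the first type by a finite search. We do not recompute the machine output printed there, but Proposition~\ref{twins} replaces the search by a rule when $P$ is a Coxeter simplex.

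\section{General properties of the decompositions}

\subsection{The tile is a simplex}

We work in the linear model $\mathbb R^{n,1}$. Consider a simplex given by the inequalities $(x,\beta_i)\le0$. The vertex $v_j$ opposite to its $j$-th wall satisfies
\[
(v_j,v_j)\le0,\qquad (v_j,\beta_j)<0,\qquad (v_j,\beta_i)=0\quad (i\ne j).
\]
So the hyperplane orthogonal to $\gamma=\sum c_i\beta_i$ crosses the simplex if and only if the $c_i$ take both signs. We then say that $\gamma$ crosses it, and write $\gamma=\gamma_+-\gamma_-$, separating the positive and the negative terms.

\begin{lemma}\label{three}
Let $\gamma$ cross a Coxeter simplex. Then the three summands in
\[
(\gamma,\gamma)=(\gamma_+,\gamma_+)+(\gamma_-,\gamma_-)+\bigl(-2(\gamma_+,\gamma_-)\bigr)
\]
are non-negative, and at most one of them is zero.
\end{lemma}

\begin{proof}
The last summand is non-negative because $(\beta_i,\beta_j)\le0$ for $i\ne j$. If $\beta_j$ occurs in $\gamma_-$, then $\gamma_+$ is orthogonal to $v_j$. Hence $(\gamma_+,\gamma_+)\ge0$, with equality only if $\gamma_+$ is proportional to $v_j$. In that case $j$ is unique, so $\gamma_-$ is a multiple of $\beta_j$ and the other two summands are non-zero. The same holds with $\gamma_+$ and $\gamma_-$ exchanged.
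\end{proof}

\begin{theorem}\label{simplex}
The tiles of a Coxeter decomposition of a simplex are simplices.
\end{theorem}

\begin{proof}
Among the simplices in $P$ bounded by mirrors, choose $T$ with the fewest tiles. It admits no cut, so it is a Coxeter simplex. In this proof, let $\beta_i$ denote its normals.

Suppose that $T$ is not a tile. Among the finitely many unit normals $\gamma=\sum c_i\beta_i$ of mirrors crossing $T$, choose one with the least $\sum c_i$. Lemma~\ref{three} gives $(\gamma,\gamma_+)>0$, so there is an $i$ with $c_i>0$ and $(\gamma,\beta_i)>0$. The reflection in $\beta_i$ lowers $c_i$ and keeps the other coefficients. The reflected mirror cannot cross $T$, so $c_i$ is the only positive coefficient of $\gamma$.

Thus $c_i\beta_i=\gamma+\gamma_-$. Replacing the inequality $(x,\beta_i)\le0$ by $(x,\gamma)\le0$ therefore gives a smaller simplex inside $T$, a contradiction.
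\end{proof}

\subsection{Cuts and fundamental angles}

Cut $P$, and then its pieces, as long as possible. The {\bf final pieces} have only fundamental angles, so they are Coxeter simplices.

\begin{lemma}\label{cuts}
Let $T$ be a final piece. Every simplex connected with $P$ by a chain of cuts and extensions is bounded by mirrors of $W_T$. All final pieces are chambers of $W_T$.
\end{lemma}

\begin{proof}
Let $Q$ be a simplex bounded by mirrors of $W_T$. Each ridge of $Q$ contains a ridge of a chamber of $W_T$. The angles of this chamber are fundamental, so every mirror of $W$ through that ridge is a mirror of $W_T$.

A cut or an extension replaces one wall of $Q$ by another mirror through a ridge of $Q$. Hence the new simplex is again bounded by mirrors of $W_T$. Starting from $Q=T$, we get the first claim. For another final piece $T'$ it gives $W_{T'}\subset W_T$, and equality follows by symmetry.
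\end{proof}

\begin{lemma}\label{second}
Let the decomposition be of the second type.

{\rm(a)} Any two outward normals of $P$ are carried by one element of $W$ to two outward normals of $F$.

{\rm(b)} If $N>1$, every wall of $F$ is $W$-equivalent to a mirror crossing $P$.
\end{lemma}

\begin{proof}
(a) Each dihedral angle of $P$ is a dihedral angle of a tile.

(b) Use $W$ to label the facets of all chambers by the nodes of $\Sigma(F)$. Suppose that two tiles share a facet labelled $s$, and let $t$ be a neighbour of $s$ in $\Sigma(F)$. The ridge of this facet corresponding to $t$ is surrounded by $2m\ge6$ chambers, separated by facets labelled alternately $s$ and $t$.

This ridge does not lie in a ridge of $P$, since otherwise our facet would give a cut. So $P$ contains at least $m\ge3$ consecutive chambers around it, and two tiles share a facet labelled $t$. As $\Sigma(F)$ is connected, every label occurs on a common facet of two tiles.
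\end{proof}

\subsection{Root lattices}\label{lattices}

Call a Coxeter simplex {\bf integral} if it has no label $5$ and its nodes can be divided into {\bf short} and {\bf long} ones so that exactly the double edges join nodes of different kinds. These are the simplices of Tables~1 and~2. The division is unique up to exchanging the two kinds. We scale the short normals to norm $2$ and the long ones to norm $4$. Adjacent normals then have product $-1$ if both are short, and $-2$ otherwise.

Let $F$ be integral. Its normals $\alpha_s$ span an even $W$-invariant lattice $L$. Their $W$-images are the {\bf roots}. Roots are primitive in $L$, so each mirror has a single pair of roots $\pm\gamma$. Moreover,
\begin{equation}\label{int}
2(x,\gamma)/(\gamma,\gamma)\in\Z\qquad\text{for all }x\in L\text{ and all roots }\gamma.
\end{equation}
We take the $\beta_i$ to be roots and write $L_P$ for their integer span.

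\begin{lemma}\label{two}
If the normals of a Coxeter simplex span an even lattice, then no vector of norm $2$ in this lattice crosses the simplex.
\end{lemma}

\begin{proof}
The summands in Lemma~\ref{three} would be even integers, at least two of them positive.
\end{proof}

Let $M$ be the span of $2L$ and the long $\alpha_s$. The reflection in a long $\alpha_s$ changes $x\in M$ by a multiple of $\alpha_s$. The reflection in a short $\alpha_s$ changes it by $(x,\alpha_s)\alpha_s\in2L$. So $M$ is $W$-invariant and contains all long roots.

\begin{lemma}\label{parity}
In a decomposition of the second type with integral $F$, a sum of one or two distinct $\beta_i$ is not in $2L$. If these $\beta_i$ are short, the sum is not in $M$.
\end{lemma}

\begin{proof}
Both claims hold for the basis $\alpha_s$ of $L$. Apply Lemma~\ref{second}(a).
\end{proof}

\section{The classification}

\subsection{The first type}

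\begin{theorem}\label{first}
The decompositions of the first type are exactly those obtained from a tile by successive extensions. Up to isometry there are finitely many.
\end{theorem}

\begin{proof}
Reversing the cuts leads from a tile to $P$. Conversely, let $P$ be obtained from $F$ by extensions, and let $T$ be a final piece of $P$. By Lemma~\ref{cuts}, $F$ is bounded by mirrors of $W_T$. So $W_T=W$, and all final pieces are tiles.

Each dihedral angle of $P$ is a multiple of some $\pi/m$ with $m\le5$, and the angles determine $P$. Hence the volume of $P$ is bounded, and so is the length of a chain of extensions. Finally, there are finitely many choices for $F$, and each simplex has finitely many extensions.
\end{proof}

The search therefore has a single move: turn one wall outwards about a ridge to another mirror, and keep the result if it is a simplex.

The next proposition is not needed for the Main Theorem. Call two non-adjacent nodes {\bf twins} if they are joined by odd-labelled edges to the same nodes.

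\begin{prop}\label{twins}
Consider a non-trivial simple decomposition of the first type. If $P$ is not a Coxeter simplex, then $W=W_P$. If $P$ is a Coxeter simplex, then $W$ is generated by $W_P$ and the reflection bisecting the right angle between two twin walls. Every pair of twins defines a Coxeter decomposition in this way.
\end{prop}

\begin{proof}
If $P$ is not a Coxeter simplex, $W_P$ already decomposes it non-trivially, so $W=W_P$.

Let $P$ be a Coxeter simplex. A non-fundamental angle $\pi/k$ is a proper multiple of some $\pi/m$ with $m\le5$, so it is a bisected right angle. By simplicity, the reflection in the bisector generates $W$ together with $W_P$. Scale all normals of mirrors to norm $2$; their products are then algebraic integers. The bisector has normal $(\beta_a-\beta_b)/\sqrt2$, so $(\beta_a,\beta_j)-(\beta_b,\beta_j)$ is divisible by $\sqrt2$ for every $j$. For $j\ne a,b$ both products belong to $\{0,-1,-\sqrt2,-(1+\sqrt5)/2\}$. Hence $a$ and $b$ are twins.

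Conversely, the only twins in Table~3 are the ends of the fork, and their bisector is a symmetry hyperplane of $P$. In Tables~1 and~2 twins are of the same kind, and we may declare them short. Then $\beta_a-\beta_b$ has norm $4$ and even products with all $\beta_j$. Its reflection preserves $L_P$, so the group generated is discrete.
\end{proof}

Up to symmetry, Tables~1, 2 and~3 contain $9$, $18$ and $1$ pairs of twins. This agrees with the $28$ rows of~\cite[Table~3]{F}.

\subsection{The second type}

Consider a decomposition of the second type with $N>1$. Then $P$ is a Coxeter simplex, $\Sigma(P)\ne\Sigma(F)$, and every label of $\Sigma(P)$ occurs in $\Sigma(F)$.

\subsubsection{The tile is integral}

We exclude the six simplices of Table~3. Note that $P$ is compact if $F$ is.

\smallskip
{\it Rows 1--3.} All normals of norm $2$ to mirrors lie in the $\Q(\sqrt5)$-span of those of $F$. So any Coxeter simplex $T$ bounded by mirrors has no double edge, is in one of rows 1--3, and has $d(T)/d(F)$ a square in $\Q(\sqrt5)$. Modulo squares the three determinants are $2\tau$, $\tau$ and $2\sqrt5$, where $\tau=(1+\sqrt5)/2$. Their ratios are not squares: one is $2$, and the other two have field norm $5$ times a rational square. Thus $T$ is a chamber.

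\smallskip
{\it Row 4.} Here $P$ is in one of rows 1--3 or 5, so its odd-labelled edges connect all its nodes. Its reflections are therefore all conjugate. The two reflections at the double edge of $F$ are not conjugate in $W$. By Lemma~\ref{second}(a), $P$ has no double edge and its walls are equivalent to the walls $1,\dots,4$ of $F$.

So $P$ is bounded by mirrors of the subgroup of index two whose chamber is the double of $F$ across wall $5$. This double is in row~2. By the previous case $P$ is such a double, and then one of its angles is not fundamental.

\smallskip
{\it Row 5.} No other compact simplex is free of the label $5$.

\smallskip
{\it Row 6.} Deleting the double edge leaves $A_6$, which gives a homomorphism $W\to S_7$. By Lemma~\ref{second}(a), the walls of $P$ give six distinct transpositions. Two of them overlap exactly when their nodes are joined by a simple edge.

Three disjoint transpositions cannot all overlap a fourth, so $\Sigma(P)$ has no subdiagram $D_4$. In each remaining integral diagram with $n=5$, deleting the double edges leaves at least two paths. A path on $k$ nodes uses $k+1$ symbols, and different paths use disjoint sets of symbols. This requires at least eight symbols, a contradiction.

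\smallskip
Hence $F$ is integral, and we use the notation of Section~\ref{lattices}. By Lemma~\ref{second}(a), the lengths of the roots $\beta_i$ make $P$ integral too. Exchanging short and long in $F$ if necessary, we assume that the nodes of $P$ have the lengths shown in Tables~1 and~2.

By Lemma~\ref{second}(b), some short root crosses $P$. Lemma~\ref{two} now gives
\begin{equation}\label{proper}
L\ne L_P .
\end{equation}
For a set $K$ of nodes of $\Sigma(P)$, put $y_K=\frac12\sum_{i\in K}\beta_i$. Call a set of nodes of a simply laced diagram {\bf even} if every node of the diagram has an even number of neighbours in it.

\subsubsection{The diagram of $P$ is simply laced}

Suppose that $P$ is in Table~2. The vectors satisfying~\eqref{int} for $\gamma=\beta_0,\dots,\beta_n$ form a lattice. It contains $L$, and it contains $L_P$ with index $d(P)$, which is a power of $2$. By~\eqref{proper}, $L/L_P$ has an element of order two. So $y_K\in L$ for some $K\ne\emptyset$.

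Let $I$ be the set of short nodes in $K$. For $x=y_K$ and $\gamma=\beta_j$, condition~\eqref{int} says:
\begin{itemize}
\item[(i)] $I$ is an even set in the subdiagram of short nodes;
\item[(ii)] every long node has an even number of neighbours in $K$.
\end{itemize}

If $I$ is empty, then $K$ consists of at least three long nodes, by Lemma~\ref{parity}. No diagram in Table~2 has more than three long nodes, and where there are three, one of them has exactly one long neighbour. This contradicts~(ii).

So $I\ne\emptyset$. The sum $\sum_{i\in I}\beta_i$ differs from $2y_K$ by long roots, so it lies in $M$. Lemma~\ref{parity} gives $|I|\ge3$. Among the short subdiagrams in Table~2, only $E_7$, $\widetilde A_3$, $\widetilde D_4$ and $\widetilde E_8$ have an even set of this size, and each has just one.
\begin{itemize}
\item In $E_7$ it consists of the two end nodes of the longest arm and the node of the shortest arm.
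\item In the affine diagrams it consists of the nodes with odd coefficient in the null root.
\end{itemize}
In all four cases $\Sigma(P)$ has a single long node, and the only neighbour of this node lies in $I$. This contradicts~(ii) again.

\subsubsection{There are at most four decompositions}

Now $P$ is in Table~1 and all $\beta_i$ are short. Let $L_P^*$ be the dual lattice. The group $L_P^*/L_P$ has order $d(P)$, and its elements of order two are the classes of the $y_K$ with $K$ even and non-empty.

\begin{lemma}\label{glue}
Let $z\in L_P^*\setminus L_P$ have integer norm. Then $z\equiv y_K\pmod{L_P}$ for an even set $K$, where $|K|=2$ if the norm of $z$ is odd and $|K|=4$ if it is even.
\end{lemma}

\begin{proof}
The lattice $\Lambda=L_P+\Z z$ is integral, so the square of $k=[\Lambda:L_P]$ divides $d(P)$. By Table~1, either $k=2$, or $k=4$ and $d(P)=16$.

In the second case $\Lambda=\Lambda^*$. Then $\Lambda/L_P$ and its dual group $L_P^*/\Lambda$ are cyclic, so $L_P^*/L_P$ has at most three elements of order two. But both diagrams with $d=16$ have at least seven non-empty even sets.

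Thus $k=2$, $4\mid d(P)$, and $z\equiv y_K$ for one of the sets listed in Table~1. The norms of $z$ and $y_K$ agree modulo $2$. The norm of $y_K$ is $0$ for a 4-cycle and $|K|/2$ for the other sets.
\end{proof}

Suppose that $W$ has a long root $\gamma$. By~\eqref{int}, $\gamma/2$ is a vector of norm $1$ in $L_P^*$. Lemma~\ref{glue} gives $\gamma\equiv\beta_a+\beta_b\pmod{2L_P}$ for two nodes $a\ne b$. Then $\beta_a+\beta_b\in M$, contrary to Lemma~\ref{parity}. So $F$ is simply laced.

All norms in $L$ are even. By Lemma~\ref{glue}, every non-zero class in $L/L_P$ comes from an even quadruple. Two different even quadruples of one diagram differ by an even pair, whose class has odd norm. So exactly one quadruple occurs:
\begin{equation}\label{over}
L=L_P+\Z y_K,\qquad |K|=4,\qquad d(F)=d(P)/4 .
\end{equation}
Even quadruples exist only in $K_{2,3}$, $K_{1,5}$, $A_7^{++}$ and $D_8^{++}$. For these, $d(F)=4,4,2,1$ and $n=4,5,8,9$ respectively. By Table~1, $F$ is then $A_3^{++}$, $D_4^{++}$, $E_7^{++}$ or $E_8^{++}$.

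In each case the symmetries of $P$ permute the even quadruples transitively, so $L$ is unique up to a symmetry of $P$. Lemma~\ref{two} shows that a vector of norm $2$ in $L$ crosses no chamber of $W$, so its hyperplane is a mirror. Thus the mirrors are exactly the hyperplanes of such vectors, and $L$ determines the decomposition.

\subsubsection{All four decompositions exist}

Take one of the four simplices $P$ and an even quadruple $K=\{a,b,c,e\}$, in cyclic order if it is a 4-cycle. Then $L_P+\Z y_K$ is an even lattice. The reflections in its vectors of norm $2$ generate a discrete group, and $P$ is bounded by mirrors of this group.

The lattice vector $\frac12(\beta_a+\beta_b-\beta_c-\beta_e)$ has norm $2$ and crosses $P$, so the decomposition is non-trivial. Two intersecting mirrors have normals with product $0$ or $\pm1$, so they form angles of at least $\pi/3$. The angles of $P$ are at most $\pi/2$, so none can be cut. The decomposition is therefore of the second type, and its tile is the one found above.

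It remains to count the tiles. Each of the four tiles $F=X^{++}$ has exactly one ideal vertex. So $N$ is the sum, over the ideal vertices of $P$, of the numbers of tiles at these vertices.

Consider an ideal vertex of $P$ with diagram $\widetilde Y$. Write the null root of $\widetilde Y$ as $m\delta$, with $\delta$ primitive in $L$. By~\eqref{over}, $m=2$ if $K$ is the set of nodes with odd coefficient in the null root, and $m=1$ otherwise. On the horosphere $(x,\delta)=-1$, the simplex $P$ cuts out the alcove of $Y$ dilated $m$ times, and each tile at this vertex cuts out an alcove of $X$. The alcove of $Y$ has volume $\sqrt{\det Y}/|W(Y)|$, where $W(Y)$ is the finite Weyl group. Hence the vertex belongs to
\[
m^{n-1}\,\frac{|W(X)|}{|W(Y)|}\sqrt{\frac{\det Y}{\det X}}
\]
tiles. Since $|W(E_7)|/|W(A_7)|=72$ and $|W(E_8)|/|W(D_8)|=135$, we obtain:
\[
\begin{array}{c|c|c|l}
P&\text{vertex with }m=2&\text{vertices with }m=1&\qquad N\\ \hline
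K_{2,3}&\widetilde A_3&\text{two }\widetilde A_3&2^3+2=10\rule{0pt}{14pt}\\
K_{1,5}&\widetilde D_4&\text{four }\widetilde D_4&2^4+4=20\\
A_7^{++}&\widetilde E_7&\widetilde A_7&2^7+72\cdot2=272\\
D_8^{++}&\widetilde E_8&\widetilde E_8,\ \widetilde D_8&2^8+1+135\cdot2=527
\end{array}
\]
(In the third row,~\cite{F} gives the summands as $200$ and $72$, with the same total.) We have proved the following.

\begin{theorem}\label{four}
Up to isometry, the non-trivial decompositions of the second type are the four listed in the Main Theorem. Each is determined by the pair $(F,P)$.
\end{theorem}

\subsection{The third type}

\begin{theorem}\label{third}
A decomposition of the third type is a superposition of a non-trivial decomposition of the first type and one of the decompositions of Theorem~\ref{four}.
\end{theorem}

\begin{proof}
Let $T$ be a final piece of $P$. By Lemma~\ref{cuts}, all cuts leading to the final pieces are made along mirrors of $W_T$, and these pieces are chambers of $W_T$. So the decomposition of $P$ by $W_T$ is of the first type. The decomposition of $T$ by $W$ is of the second type. If either were trivial, the original decomposition would be of the second or the first type.
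\end{proof}

In particular, every simple decomposition is of the first or the second type. Theorems~\ref{simplex}--\ref{third} together give the Main Theorem.

\section{Tables}

The diagram $X^{++}$ is the affine diagram $\widetilde X$ with a leaf attached to the affine node by a simple edge. The diagram $K_{p,q}$ is the complete bipartite graph with simple edges. The other diagrams are written as chains of numbered nodes, where $-$, $=$ and $\equiv$ denote the labels $3$, $4$ and $5$. Long nodes carry a bar.

Suppose that a diagram is an affine diagram $\Delta$ with a leaf attached at a node $a$. Then $d=\det(\Delta\setminus a)$ if the new edge is simple, and $d=2\det(\Delta\setminus a)$ if it is double. This gives all values of $d$ in Tables~1 and~2 except those of $K_{2,3}$ and the two cycles. The remaining values are found by direct expansion.

\begin{center}
Table 1: Simply laced simplices. All nodes are short.

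\medskip
\begin{tabular}{|l|c|c|l|}
\hline
Diagram&$n$&$d$&Non-empty even sets, when $4\mid d$\\
\hline
$A_m^{++}$, $3\le m\le7$&$m+1$&$m+1$&$m=3$: one pair\rule{0pt}{13pt}\\
&&&$m=7$: one quadruple\\
\hline
$D_m^{++}$, $4\le m\le8$&$m+1$&$4$&$m=4$: three pairs\rule{0pt}{13pt}\\
&&&$m=5,7$: one pair\\
&&&$m=6$: one pair, two triples\\
&&&$m=8$: one pair, two quadruples\\
\hline
$E_m^{++}$, $6\le m\le8$&$m+1$&$9-m$&\rule{0pt}{13pt}\\
\hline
$K_{2,3}$&$4$&$16$&four pairs, three 4-cycles\\
\hline
$K_{1,5}$&$5$&$16$&ten pairs, five quadruples\\
\hline
\end{tabular}
\end{center}

Apart from the 4-cycles, these sets consist of pairwise non-adjacent nodes. The quadruple in $A_7^{++}$ consists of alternate nodes of the cycle and avoids the affine node. In the standard numbering of $D_8$, the quadruples in $D_8^{++}$ are $\{1,3,5,7\}$ and $\{1,3,5,8\}$.

\begin{center}
Table 2: Integral simplices with a double edge.

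\medskip
$\begin{array}{|c|l|c|c|}
\hline
n&\text{Diagram}&\text{Short nodes}&d\\
\hline
4&1-2-3=\bar4,\quad 3-5&A_4&2\rule{0pt}{13pt}\\
4&1-2=\bar3-\bar4=5&A_2+A_1&2\\
4&\bar1-\bar2=3-4,\quad 3-5&A_3&4\\
4&\bar1=2-3=\bar4,\quad 3-5&A_3&4\\
4&\bar1=2-3,\quad 2-4,\quad 2-5&D_4&8\\
4&\bar1=2-3-4-5-2&\widetilde A_3&8\\
4&1-2-3=\bar4-\bar5=1&A_3&8\\
\hline
5&1-2-3-4=\bar5-\bar6&A_4&1\rule{0pt}{13pt}\\
5&1-2-3=\bar4-\bar5-\bar6&A_3&2\\
5&\bar1-\bar2=3-4-5=\bar6&A_3&2\\
5&\bar1-\bar2=3-4-5,\quad 4-6&D_4&4\\
5&\bar1=2-3-4=\bar5,\quad 3-6&D_4&4\\
5&\bar1=2-3-4,\quad 3-5,\quad 3-6&\widetilde D_4&8\\
5&1-2-3=\bar4-\bar5-\bar6=1&A_3&8\\
\hline
m+1&B_m^{++},\quad m=4,5,6,7,8&D_5,\,E_6,\,E_7,\,E_8,\,\widetilde E_8&2\rule{0pt}{15pt}\\
\hline
\end{array}$
\end{center}

In $B_m^{++}$ we declare the leaf at the double edge to be the only long node.

\begin{center}
Table 3: Non-integral simplices. Rows 1--5 are all the compact simplices.

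\medskip
$\begin{array}{|c|c|l|c|}
\hline
\text{Row}&n&\text{Diagram}&d\text{ (where used)}\\
\hline
1&4&1\equiv2-3-4-5&2\tau^{-3}\rule{0pt}{13pt}\\
2&4&1\equiv2-3-4,\quad 3-5&4\tau^{-1}\\
3&4&1\equiv2-3-4\equiv5&2\sqrt5\,\tau^{-2}\\
4&4&1\equiv2-3-4=5&\\
5&4&1-2-3-4-5=1&\\
6&5&1-2-3-4-5-6=1&\\
\hline
\end{array}$
\end{center}

\end{document}
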